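\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\nc\newcommand
\nc\T{\mathcal T}\nc\cC{\mathcal C}\nc\cP{\mathcal P}
\nc\bR{\mathbf R}\nc\bL{\mathbf L}\nc\bI{\mathbf I}\nc\bJ{\mathbf J}
\nc\gR{\mathscr R}\nc\gL{\mathscr L}\nc\gH{\mathscr H}
\nc\ol\overline\nc\sub\subseteq\nc\sm\setminus\nc\mr\mathrel
\nc\si\sigma\nc\ka\kappa\nc\al\alpha\nc\be\beta\nc\de\delta
\nc\De\Delta\nc\nab\nabla\nc\restr{{\restriction}}
\DeclareMathOperator{\Reg}{Reg}\DeclareMathOperator{\Cong}{\mathsf{Cong}}
\DeclareMathOperator{\Sys}{\mathsf{Sys}}\DeclareMathOperator{\Ht}{\mathsf{Ht}}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\drank}{drank}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\nc\Eq{\mathfrak{Eq}}
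\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=11mm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Congruences of maximum regular subsemigroups of variants of arbitrary regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $S$ be any regular semigroup, let $a\in S$, and let $P=\Reg(S^a)$ be the regular part of the variant $S^a$. Then $P$ retracts onto a monoid $T$, isomorphic to a local monoid of $S$. We determine the lattice $\Cong(P)$ from $\Cong(T)$ and the posets of $\gR$- and $\gL$-classes, with no further hypothesis. For finite full transformation semigroups, Dolinka, East and Ru\v skuc decomposed $\Cong(P)$ as a subdirect product of $\Cong(T)$ and full lattices of equivalences. We give a necessary and sufficient condition for their decomposition to hold. For transformations of arbitrary sets, and for linear maps in arbitrary dimension, it holds exactly when $a$ has finite rank or is invertible up to a finite error. In six families of diagram monoids it fails for every non-unit of rank at least $3$. We classify the congruences in all these cases, and find the height of $\Cong(P)$ for every finite $P$.

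\medskip\noindent
\emph{Keywords}: Congruence lattice, regular semigroup, variant, sandwich semigroup, mid-identity, subdirect product.

\medskip\noindent
MSC (2020): 20M17, 20M10, 20M20, 08A30.
\end{abstract}

\tableofcontents

\section{Introduction}

Mal'cev's descriptions of the congruences on full transformation monoids \cite{M52} and matrix monoids \cite{M53} are the models for a long series of classification theorems. See \cite{EMRT} for diagram monoids, and \cite{ER} for a general theory and further references. Dolinka, East and Ru\v skuc \cite{DER} brought variants into this programme. The \emph{variant} $S^a$ of a semigroup $S$ is the set $S$ with the product $x\star y=xay$ \cite{Hickey}. When $S$ is regular, the regular elements of $S^a$ form a subsemigroup $P=\Reg(S^a)$ \cite{KL}. There is a retraction of $P$ onto a monoid $T$, and we write $\ka$ for its kernel.

The main result of \cite{DER}, Theorem 3.2 there, concerns $S=\T_X$ with $X$ finite, so that $T\cong\T_r$ for $r=\rank(a)$. It shows that
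\[
\Phi:\Cong(P)\to\Cong(T)\times[\De_P,\ka]:\si\mapsto(\si\restr_T,\si\cap\ka)
\]
is a subdirect embedding, and finds its image. It then expresses $[\De_P,\ka]$ as a direct product of two lattices, each a subdirect product of full lattices of equivalences. The proof uses finiteness, the explicit list of congruences of $\T_r$, and the fact that these form a chain. The last section of \cite{DER} asks about infinite transformation monoids, linear monoids and diagram monoids, and about general variants and sandwich semigroups in categories.

We answer these questions for the regular part. Theorem \ref{thm:main} describes $\Cong(P)$ for every variant of every regular semigroup, and for every sandwich semigroup in a von Neumann regular category. The decomposition of $[\De_P,\ka]$ holds without exception. In fact, for each $\xi\in\Cong(T)$, the congruences restricting to $\xi$ form a lattice of the same kind. The sets on which this lattice is built depend on $\xi$: their points are the connected components of certain posets of $\gR$- and $\gL$-classes. These sets also determine exactly when $\Phi$ is injective, and exactly when it is a lattice morphism. For the three families just mentioned the outcome is as follows.
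\begin{itemize}
\item For transformations of arbitrary sets, $\Phi$ is an order embedding with an explicit image. It is a lattice embedding if and only if $a$ has finite rank or restricts to a bijection between cofinite sets (Theorem \ref{thm:trans}).
\item For linear maps over any division ring, $\Phi$ is again an order embedding with an explicit image. It is a lattice embedding if and only if $a$ has finite rank or has finite-dimensional kernel and cokernel (Theorem \ref{thm:lin}).
\item For the partition, planar partition, Brauer, partial Brauer, Jones and Motzkin monoids of degree $n$, the map $\Phi$ is never a lattice morphism when $3\leq\rank(a)<n$. It need not even be injective (Theorem \ref{thm:diag}).
\end{itemize}
In each of the negative cases $\Cong(P)$ is not semimodular. For transformation and diagram monoids, this excludes every subdirect decomposition into $\Cong(T)$ and full lattices of equivalences, whatever maps are used.

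The map $\Phi$, the division of $\Cong(P)$ into layers, and the use of systems of equivalences come from \cite{DER}. Encoding a congruence on a regular semigroup by a triple, two entries of which are equivalences on the $\gR$- and $\gL$-classes, is an idea of Pastijn and Petrich \cite{PP86,PP88}. Their remaining entry is the union of the idempotent congruence classes, whereas ours is a congruence of $T$. Presheaves like those below occur in the structure theory of generalised inverse semigroups \cite{KuL}.

Section \ref{s:prelim} contains preliminaries, and Section \ref{s:main} states the main result, which is proved in Sections \ref{s:emb}--\ref{s:Phi}. Section \ref{s:class} treats the three families. Section \ref{s:ht} extends the height formula of \cite{DER} to every finite $P$, and Section \ref{s:conc} discusses the limits of the results.

\section{Preliminaries}\label{s:prelim}

Maps are written on the right. We write $\Eq(Z)$ for the lattice of equivalences on a set $Z$, and $\De$ and $\nab$ for its least and greatest elements. Everything said about $\gR$ has a left-right dual for $\gL$, which we use freely.

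\subsection{Green's relations and congruences}

Let $S$ be a regular semigroup. The set $S/\gR$ is ordered by $R_y\leq R_x\Leftrightarrow y\in xS$. For $\si\in\Cong(S)$ put
\[
\si_R=\{(R_x,R_y): x\si\mr\gR y\si\text{ in }S/\si\}\in\Eq(S/\gR),
\]
and define $\si_L$ dually. The next lemma is known (cf.\ \cite{Hall,PP86,PP88}); we include the short proof.

\begin{lemma}\label{l:green}
Let $S$ be a regular semigroup, and let $\si\in\Cong(S)$.
\begin{enumerate}
\item If $f\in R_x$ is an idempotent, then $R_{y\si}\leq R_{x\si}$ if and only if $fy\mr\si y$.
\item \textup{(Lifting.)} Every $\gR$-class of $S/\si$ below $R_{x\si}$ is the image of an $\gR$-class of $S$ below $R_x$.
\item The equivalence $\si_R$ is generated by the pairs $(R_x,R_y)$ with $x\mr\si y$.
\item The map $\si\mapsto\si_R$ preserves arbitrary meets and joins.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $f\si$ is an idempotent of $R_{x\si}$. For (ii), take the class $R_{fy}$.

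For (iii), suppose $y\mr\si xu$ and $x\mr\si yv$. Put $x_1=xuv$, choose an idempotent $h\in R_{x_1}$, and put $y_1=hxu$. Then $y_1\in x_1S$ and $y_1v=x_1$. Also $x\mr\si x_1=hx_1\mr\si hx$, so $y_1\mr\si xu\mr\si y$. Thus $x\mr\si x_1\mr\gR y_1\mr\si y$. In (iv), meets are preserved by (i), and joins by (iii).
\end{proof}

\subsection{Sandwich semigroups and mid-identities}

Let $S$ be a locally small category in which every morphism $x$ satisfies $x=xyx$ for some $y$. For a morphism $a:Y\to X$, the \emph{sandwich semigroup} $S^a$ consists of the morphisms $X\to Y$ under $x\star y=xay$. Identity morphisms are not needed, so this includes variants of regular semigroups. A \emph{mid-identity} of a semigroup is an element $e$ with $xey=xy$ for all $x,y$. The following facts come from \cite{KL,SandI}.

\begin{lemma}\label{l:sand}
Let $P=\Reg(S^a)$, and choose $b$ with $aba=a$ and $bab=b$.
\begin{enumerate}
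\item $P=\{x:x\in xaS\cap Sax\}$, and $P$ is a regular semigroup with mid-identity $b$.
\item For $x,y\in P$ we have $b\star x\star b=b\star y\star b\Leftrightarrow axa=aya$. The monoid $b\star P\star b$ is isomorphic to the local monoid $baSba$.
\item For $x,y\in P$ we have $y\in x\star P\Leftrightarrow y\in xS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Regular elements clearly lie in the stated set. Conversely, if $x=xau=vax$ and $(axa)w(axa)=axa$, then $x=v(axa)u=x\star w\star x$. The set is closed under $\star$ and contains $b$, and inverses of regular elements are regular.

(ii). The first claim is immediate. The map $x\mapsto baxa$ is a morphism $P\to baSba$ with the same kernel, and it sends $tb\in P$ to $t$ for each $t\in baSba$.

(iii). If $y=xz$ and $x=x\star x'\star x$ with $x'\in P$, then $y=x\star x'\star y$. The converse is clear.
\end{proof}

Now let $P$ be any regular semigroup with a mid-identity $e$, and write its product as juxtaposition. If $e=ee'e$, then $e^2=e\cdot e\cdot e'e=e$. Hence $T=ePe$ is a regular monoid, and
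\[
\phi:P\to T:x\mapsto\ol x=exe
\]
is a retraction. Write $\bR_P=P/\gR$ and $\bR_T=T/\gR$. For $p=R_x\in\bR_P$, let $\ol p\in\bR_T$ be the class of $\ol x$ in $T$.

\begin{lemma}\label{l:restr}
If $p\in\bR_P$ and $i\leq\ol p$, then there is a unique $q\leq p$ with $\ol q=i$. We denote it by $p\restr_i$.
\end{lemma}

\begin{proof}
Existence follows by lifting. Let $f\in p$ be an idempotent, and suppose $x,y\in fP$ and $\ol x=\ol yt$ with $t\in T$. Choose $g$ with $xg=x$. Then $x=f\ol xg=f\ol ytg=ytg$, so $R_x\leq R_y$. Uniqueness follows by symmetry.
\end{proof}

\subsection{Systems of equivalences and subdirect products}

A \emph{presheaf} $F$ on a poset consists of non-empty sets $F(k)$, and restriction maps $F(k)\to F(l):c\mapsto c\restr_l$ for $l\leq k$, which compose in the natural way and are identities for $l=k$. An \emph{$F$-system} is a tuple
\[
\Psi=(\psi_k)\in\prod_k\Eq(F(k))\qquad\text{with}\qquad\psi_k\restr_l\sub\psi_l\quad\text{whenever }l\leq k.
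\]
The $F$-systems form a complete sublattice $\Sys(F)$ of the product. Given $\psi\in\Eq(F(k))$, let $\langle\psi\rangle$ be the system with entry $\psi$ at $k$, entry $\nab$ at each $l<k$, and entry $\De$ elsewhere. These systems show that $\Sys(F)$ is a subdirect product of the lattices $\Eq(F(k))$.

A lattice is \emph{semimodular} if, whenever $y$ covers $x$, the element $y\vee z$ covers or equals $x\vee z$ for every $z$. Distributive lattices and the lattices $\Eq(Z)$ are semimodular. For results of the following kind see \cite{CS}.

\begin{lemma}\label{l:semi}
A subdirect product of semimodular lattices is semimodular.
\end{lemma}

\begin{proof}
Suppose $y$ covers $x$. Since $(c\vee x)\wedge y\in\{x,y\}$ for all $c$, and the projections are onto, each coordinate $y_m$ covers or equals $x_m$. Suppose $x\vee z<w<y\vee z$, so that $w\wedge y=x$. Choose $m$ with $x_m\vee z_m<w_m$. Semimodularity gives $w_m=y_m\vee z_m$. Then $x_m=w_m\wedge y_m=y_m$, and so $w_m=x_m\vee z_m$, a contradiction.
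\end{proof}

\section{The statement of the main result}\label{s:main}

We fix the following notation.
\begin{itemize}
\item $P$ is a regular semigroup with mid-identity $e$, and $\ka$ is the kernel of $\phi:P\to T=ePe$.
\item For $i\in\bR_T$, let $F(i)=\{p\in\bR_P:\ol p=i\}$. By Lemma \ref{l:restr}, $F$ is a presheaf on $\bR_T$.
\item For $\xi\in\Cong(T)$, let $\xi^\sharp$ be the congruence of $P$ generated by $\xi$. The \emph{layer} of $\xi$ is $\Lambda_\xi=\{\si\in\Cong(P):\si\restr_T=\xi\}$.
\item $\bR_\xi$ is the poset $(T/\xi)/\gR$, and $i\xi\in\bR_\xi$ is the image of $i\in\bR_T$. We say that $p\in\bR_P$ lies \emph{over} $\ol p\xi$.
\end{itemize}
An equivalence $\al$ on $\bR_P$ is \emph{$\xi$-admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item $\al$-related classes lie over the same element of $\bR_\xi$;
\item if $p\mr\al q$, and if $p'\leq p$ and $q'\leq q$ lie over the same element of $\bR_\xi$, then $p'\mr\al q'$.
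\end{enumerate}
The \emph{components} of a poset are the connected components of its comparability graph. For $k\in\bR_\xi$ define
\[
F_\xi(k)=\text{the set of components of the poset }\{p\in\bR_P:\ol p\xi\geq k\}.
\]
If $l\leq k$, then each $C\in F_\xi(k)$ is contained in a unique $C\restr_l\in F_\xi(l)$. So $F_\xi$ is a presheaf on $\bR_\xi$. (It is the left Kan extension of $F$ along $\bR_T\to\bR_\xi$.) If $p$ lies over $k$, we write $[p]\in F_\xi(k)$ for its component.

The map $p\mapsto p\restr_i$ is constant on each component of $\{p:\ol p\geq i\}$, so each such component contains exactly one element of $F(i)$. We therefore identify $F_\De$ with $F$. The dual objects, defined from $\gL$-classes, are denoted by $\bL_P$, $\bL_T$, $G$ and $G_\xi$.

\begin{thm}\label{thm:main}
Let $P$ be a regular semigroup with a mid-identity. In particular, $P$ may be $\Reg(S^a)$ for any regular semigroup or von Neumann regular category $S$, and any $a$.
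\begin{enumerate}
\item The map $\si\mapsto(\si\restr_T,\si_R,\si_L)$ is a complete lattice embedding of $\Cong(P)$ into $\Cong(T)\times\Eq(\bR_P)\times\Eq(\bL_P)$, with image
\[
\{(\xi,\al,\be):\al\text{ and }\be\text{ are $\xi$-admissible}\}.
\]
\item Each layer $\Lambda_\xi$ is an interval isomorphic to $\Sys(F_\xi)\times\Sys(G_\xi)$. In particular, $[\De_P,\ka]\cong\Sys(F)\times\Sys(G)$.
\item The map $\Phi:\si\mapsto(\si\restr_T,\si\cap\ka)$ is injective if and only if the following condition and its dual hold for all $\xi$ and $k$:
\begin{quote}
any two members of $F_\xi(k)$ meet a common set $F(i)$ with $i\xi=k$.
\end{quote}
\item The map $\Phi$ is a lattice morphism if and only if the following condition and its dual hold for all $\xi$ and $k$:
\begin{quote}
at most one set $F(i)$ with $i\xi=k$ meets more than one member of $F_\xi(k)$.
\end{quote}
\end{enumerate}
When the conditions in \textup{(iii)} and \textup{(iv)} hold, $\Phi$ is a subdirect embedding into $\Cong(T)\times[\De_P,\ka]$, with image $\{(\xi,\theta):\xi^\sharp\cap\ka\sub\theta\}$.
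\end{thm}

Parts (i) and (ii) are proved in Sections \ref{s:emb} and \ref{s:layers}, where the congruences are also written down explicitly. The rest is proved in Section \ref{s:Phi}.

\section{\texorpdfstring{An embedding of $\Cong(P)$}{An embedding of Cong(P)}}\label{s:emb}

Let $\si\in\Cong(P)$ and $\xi=\si\restr_T$. Since $fxg=f\ol xg$ and $\ol x=exe$, we have
\begin{equation}\label{e:key}
\ol x\mr\xi\ol y\quad\Leftrightarrow\quad fxg\mr\si fyg\ \text{ for all }f,g\in P.
\end{equation}
For any triple in $\Cong(T)\times\Eq(\bR_P)\times\Eq(\bL_P)$, define the equivalence
\[
[\xi,\al,\be]=\{(x,y)\in P\times P:\ol x\mr\xi\ol y,\ R_x\mr\al R_y,\ L_x\mr\be L_y\}.
\]

\begin{thm}\label{thm:emb}
Theorem \ref{thm:main}\textup{(i)} holds, and the inverse of the embedding is $(\xi,\al,\be)\mapsto[\xi,\al,\be]$.
\end{thm}

\begin{proof}
The two maps are mutually inverse by Lemmas \ref{l:adm} and \ref{l:build} below. The map $\si\mapsto\si\restr_T$ preserves meets by \eqref{e:key}. It preserves joins because $\si\restr_T\sub\xi\Leftrightarrow\si\sub\xi\phi^{-1}$. The other two coordinates are covered by Lemma \ref{l:green}(iv).
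\end{proof}

\begin{lemma}\label{l:adm}
If $\si\in\Lambda_\xi$, then $\si_R$ and $\si_L$ are $\xi$-admissible, and $\si=[\xi,\si_R,\si_L]$.
\end{lemma}

\begin{proof}
By \eqref{e:key}, $x\mr\si y$ implies $\ol x\mr\xi\ol y$. This gives (A1), and also $\si\sub[\xi,\si_R,\si_L]$.

For (A2), suppose $p\mr{\si_R}q$, and that $R_u\leq p$ and $R_v\leq q$ lie over the same element. Choose an idempotent $f\in p$, and $g,z\in P$ with $vg=v$ and $\ol v\mr\xi\ol{uz}$. Then $fu=u$, and $fv\mr\si v$ by Lemma \ref{l:green}(i). Hence \eqref{e:key} gives
\[
v\mr\si fvg\mr\si fuzg=uzg.
\]
So $R_{v\si}\leq R_{u\si}$, and equality follows by symmetry. The argument for $\si_L$ is dual.

Finally, let $(x,y)\in[\xi,\si_R,\si_L]$, and choose idempotents $f\in R_x$ and $g\in L_x$. By \eqref{e:key}, Lemma \ref{l:green}(i) and its dual, $x=fxg\mr\si fyg\mr\si yg\mr\si y$.
\end{proof}

\begin{lemma}\label{l:build}
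If $\al$ and $\be$ are $\xi$-admissible, then $\si=[\xi,\al,\be]$ is a congruence, with $\si\restr_T=\xi$, $\si_R=\al$ and $\si_L=\be$.
\end{lemma}

\begin{proof}
Let $x\mr\si y$ and $z\in P$. Then $\ol{xz}\mr\xi\ol{yz}$. We have $R_{xz}\leq R_x$, $R_{yz}\leq R_y$ and $L_{xz},L_{yz}\leq L_z$. So (A2) and its dual give $xz\mr\si yz$. Left compatibility is dual.

If $\ol x\mr\xi\ol y$, then (A2) and its dual, applied below $R_f$ and $L_g$, give $fxg\mr\si fyg$ for all $f,g$. Thus $\xi\sub\si\restr_T$, and the reverse inclusion is clear.

Lemma \ref{l:green}(iii) gives $\si_R\sub\al$. Conversely, let $R_x\mr\al R_y$, and let $f\in R_x$ be an idempotent. By (A1), $\ol{fy}\mr\xi\ol y$. Since $R_{fy}\leq R_x$ and $L_{fy}\leq L_y$, (A2) and its dual give $fy\mr\si y$. Hence $R_{y\si}\leq R_{x\si}$, and by symmetry $R_x\mr{\si_R}R_y$. Dually, $\si_L=\be$.
\end{proof}

\section{A direct decomposition of each layer}\label{s:layers}

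Fix $\xi\in\Cong(T)$. The layer $\Lambda_\xi$ is the interval $[\xi^\sharp,\xi\phi^{-1}]$. By Theorem \ref{thm:emb}, it is isomorphic to the direct product of the posets of $\xi$-admissible equivalences on $\bR_P$ and on $\bL_P$. So Theorem \ref{thm:main}(ii) follows from the next result and its dual.

\begin{thm}\label{thm:layer}
An order isomorphism from $\Sys(F_\xi)$ onto the set of $\xi$-admissible equivalences on $\bR_P$ is given by
\[
\Psi\mapsto\al(\Psi)=\bigcup_{k\in\bR_\xi}\{(p,q):p\text{ and }q\text{ lie over }k,\ ([p],[q])\in\psi_k\}.
\]
\end{thm}

\begin{proof}
Apply lifting to $P\to T/\xi$: whenever $\ol p\xi\geq k$, some $p'\leq p$ lies over $k$. Thus every member of $F_\xi(k)$ has the form $[p']$, and so $\Psi\leq\Psi'\Leftrightarrow\al(\Psi)\sub\al(\Psi')$. The equivalence $\al(\Psi)$ clearly satisfies (A1). It satisfies (A2) because $[p']=[p]\restr_l$ whenever $p'\leq p$ lies over $l$.

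Now let $\al$ be $\xi$-admissible. For $\ol p\xi\geq k$, let $c_k(p)$ be the $\al$-class of any $p'\leq p$ lying over $k$. By (A2) with $p=q$, the choice of $p'$ does not matter. If $p\leq q$, then a choice for $p$ is also a choice for $q$. Hence $c_k$ is constant on components, and induces a map on $F_\xi(k)$. Let $\psi_k$ be the kernel of this map. For $p,q$ over $k$ we then have $([p],[q])\in\psi_k\Leftrightarrow p\mr\al q$.

Suppose this holds and $l\leq k$. Choose $p'\leq p$ and $q'\leq q$ over $l$. By (A2), $([p]\restr_l,[q]\restr_l)=([p'],[q'])\in\psi_l$. So $\Psi=(\psi_k)$ is a system, and $\al=\al(\Psi)$ by (A1).
\end{proof}

Every congruence of $P$ is therefore uniquely of the form $[\xi,\al(\Psi_1),\be(\Psi_2)]$, with $\xi\in\Cong(T)$, $\Psi_1\in\Sys(F_\xi)$ and $\Psi_2\in\Sys(G_\xi)$, where $\be(\Psi_2)$ is defined dually. All such triples occur.

\begin{rem}
Parts (i) and (ii) of Theorem \ref{thm:main} have a version for an arbitrary regular semigroup $P$, and hence for any regular subsemigroup of any variant. Let $\ka=\{(x,y):fxg=fyg\text{ for all }f,g\}$ and $T=P/\ka$, and take \eqref{e:key} as the definition of $\si\restr_T$. Replace $\Cong(T)$ by the complete lattice of those congruences $\xi$ for which
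\[
usv\mr\xi utv\ \text{ for all }u,v\in T\quad\Rightarrow\quad s\mr\xi t.
\]
Each $\si\restr_T$ has this property since $P^2=P$. The property gives $(\xi\phi^{-1})\restr_T=\xi$, and with it the inclusion $\si\restr_T\sub\xi$ in Lemma \ref{l:build}. The layers are intervals because $\si\mapsto\si\restr_T$ is a complete morphism. The other steps are unchanged.
\end{rem}

\section{\texorpdfstring{When $\Cong(P)$ has the subdirect decomposition}{When Cong(P) has the subdirect decomposition}}\label{s:Phi}

\subsection{The criteria}

The classes of $\ka_R$ are the sets $F(i)$, and $(\si\cap\ka)_R=\si_R\cap\ka_R$. So if $\si\in\Lambda_\xi$ has $F_\xi$-system $\Psi$, then the $F$-system of $\si\cap\ka$ has $i$th entry
\[
\{(p,q)\in F(i)\times F(i):([p],[q])\in\psi_{i\xi}\}.
\]
We call this $F$-system the \emph{pullback} of $\Psi$. For $i\in\bR_T$, let $\theta_i\in[\De_P,\ka]$ have $F$-system $\langle\nab_{F(i)}\rangle$ and trivial $G$-system. Also put $o_i=R_e\restr_i$. If $i\xi=j\xi$ then $[o_i]=[o_j]$, since both components contain $R_e$.

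\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
If the condition holds, then an $F_\xi$-system is determined by its pullback. With the dual, this makes $\Phi$ injective.

Conversely, suppose $C,C'\in F_\xi(k)$ meet no common $F(i)$ with $i\xi=k$. By lifting, $C\neq C'$. Let $\psi\in\Eq(F_\xi(k))$ have $\{C,C'\}$ as its only non-trivial class. The distinct systems $\langle\psi\rangle$ and $\langle\De_{F_\xi(k)}\rangle$ have the same pullback, so $\Phi$ is not injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iv)}]
By Theorem \ref{thm:emb}, $\Phi$ is a lattice morphism if and only if the inclusion
\begin{equation}\label{e:dist}
(\si_R\vee\tau_R)\cap\ka_R\sub(\si_R\cap\ka_R)\vee(\tau_R\cap\ka_R)
\end{equation}
and its dual hold for all $\si,\tau\in\Cong(P)$. Write $\gamma$ for the right-hand side.

Assume the condition. Suppose $p\mr{\si_R}q$, where $p\in F(i)$, $q\in F(j)$ and $i\neq j$. Then $i\xi=j\xi$ for $\xi=\si\restr_T$. So one of $F(i)$ and $F(j)$, say $F(j)$, lies in a single member of $F_\xi(i\xi)$. It follows that $p$, $q$, $o_j$ and $o_i$ are all $\si_R$-related. Hence $p\mr\gamma o_i$ and $q\mr\gamma o_j$. The same holds with $\tau$ in place of $\si$.

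Now let $p,p'\in F(i)$ be joined by a sequence of $\si_R$- and $\tau_R$-steps. If the sequence stays in $F(i)$, then $p\mr\gamma p'$. Otherwise, applying the previous paragraph to its first exit from $F(i)$ and its last return gives $p\mr\gamma o_i\mr\gamma p'$. This proves \eqref{e:dist}.

Conversely, suppose $i\neq j$ and $i\xi=j\xi=k$, and that $F(i)$ and $F(j)$ each meet more than one member of $F_\xi(k)$. We may assume $j\not\leq i$. Put $C=[o_i]=[o_j]$, and choose $p\in F(i)\sm C$ and $q\in F(j)\sm C$. Let $\psi$ have the two classes $\{C\}$ and $F_\xi(k)\sm\{C\}$. Take $\si\in\Lambda_\xi$ with $F_\xi$-system $\langle\psi\rangle$, and take $\tau=\theta_i$. Then
\[
q\mr{\si_R}p\mr{\tau_R}o_i\mr{\si_R}o_j.
\]
But $\tau_R$ is trivial on $F(j)$, so $\gamma$ agrees with $\si_R$ there, and $(q,o_j)\notin\gamma$. Thus \eqref{e:dist} fails.
\end{proof}

For the last assertion of Theorem \ref{thm:main}, note that every $(\xi,\theta)$ in the image of $\Phi$ satisfies $\xi^\sharp\cap\ka\sub\theta$. If $\Phi$ is a lattice morphism, then each such pair equals $\Phi(\xi^\sharp\vee\theta)$. These pairs include all $(\xi,\ka)$ and all $(\De_T,\theta)$, so the image is subdirect. The theorem is now proved.

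\subsection{An obstruction to semimodularity}

\begin{prop}\label{p:nonsemi}
Let $\xi\in\Cong(T)$, and let $i,j\in\bR_T$ be distinct, with $i\xi=j\xi=k$. Suppose $u,v\in\bR_P$ lie in different members of $F_\xi(k)$, and that $\ol u$ and $\ol v$ are both upper bounds of $\{i,j\}$. Then $\Phi$ is not a lattice morphism, and $\Cong(P)$ is not semimodular.
\end{prop}

\begin{proof}
Both $F(i)$ and $F(j)$ meet the components of $u$ and of $v$, which gives the first claim.

Assume $j\not\leq i$. In $T$, choose an idempotent $f\in i$ and an element $t\in j$, and let $h\leq i$ be the class of $ft$. Then $ft\neq t$ and $ft\mr\xi t$. Let $\tau\sub\xi^\sharp$ be the congruence of $P$ generated by $(ft,t)$. By Zorn's Lemma there is a congruence $\si\sub\tau$ maximal subject to $(ft,t)\notin\si$. Then $\tau$ covers $\si$. Put $\zeta=\si\restr_T$ and $\theta=\theta_i$. By (A2),
\[
u\restr_j\mr{\tau_R}u\restr_h\mr{\theta_R}v\restr_h\mr{\tau_R}v\restr_j.
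\]
On the other hand, $j\zeta\not\leq i\zeta$ by Lemma \ref{l:green}(i). So by (A1), each element of the $\si_R$-class of $u\restr_j$ is alone in its $\theta_R$-class. This $\si_R$-class is therefore a $(\si\vee\theta)_R$-class. It does not contain $v\restr_j$, because $\si\sub\xi^\sharp$ and $\xi^\sharp$ has the trivial $F_\xi$-system.

It follows that $\omega=\si\vee((\tau\vee\theta)\cap\ka)$ strictly contains $\si\vee\theta$. It is strictly contained in $\tau\vee\theta$, since $\omega\restr_T=\zeta$. So $\tau\vee\theta$ neither covers nor equals $\si\vee\theta$.
\end{proof}

\subsection{Dominated semigroups}

Let $U=F(\ol{R_e})$ be the set attached to the greatest element of $\bR_T$. Call $P$ \emph{dominated} if every element of $\bR_P$ lies below an element of $U$, and dually. This is a form of the MI-domination of \cite{SandI}. For an $F$-system $\Psi$, and for $t\in T$ with $\gR$-class $i$, put
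\[
\Psi^t=\Psi^i=\{(u,v)\in U\times U:(u\restr_i,v\restr_i)\in\psi_i\}.
\]
Call $\Psi$ \emph{$\xi$-invariant} if $\Psi^s=\Psi^t$ whenever $s\mr\xi t$. Say that $\xi$ \emph{merges} $i$ if $i\xi=j\xi$ for some $j\neq i$. For $j\leq i$, say that $\psi_i$ is \emph{induced} by $\psi_j$ if it is the full preimage of $\psi_j$ under restriction. When $P$ is dominated the maps $U\to F(i)$ are onto, so this is equivalent to $\Psi^i=\Psi^j$.

\begin{prop}\label{p:dom}
Suppose $P$ is dominated.
\begin{enumerate}
\item $\Phi$ is an order embedding. Its image consists of the pairs $(\xi,\theta)$ for which both systems of $\theta$ are $\xi$-invariant.
\item Suppose that, for every $\xi$, each $\xi$-invariant $F$- or $G$-system has entry $\nab$ at every class merged by $\xi$. Then $\Phi$ is a subdirect embedding. Otherwise $\Phi$ is not a lattice morphism, and $\Cong(P)$ is not semimodular.
\end{enumerate}
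\end{prop}

\begin{proof}
(i). Every member of $F_\xi(k)$ contains an element of $U$, and hence meets every $F(i)$ with $i\xi=k$. So $\Phi$ is injective. As it preserves meets, it is an order embedding. Pullbacks are $\xi$-invariant, since $[u\restr_i]$ depends only on $u$ and $i\xi$.

Conversely, let $\Psi$ be $\xi$-invariant. By Lemma \ref{l:green}(iii), $\Psi^i$ depends only on $k=i\xi$; call it $\Psi^k$. Lifting gives $\Psi^k\sub\Psi^l$ for $l\leq k$. Suppose $\ol p\xi\geq k$. All elements of $U$ above $p$ lie above one class over $k$, so they belong to one $\Psi^k$-class. This class is the same for comparable $p$, and so depends only on the component of $p$. The kernels of the resulting maps $F_\xi(k)\to U/\Psi^k$ form an $F_\xi$-system with pullback $\Psi$.

(ii). By (i), the least $\xi$-invariant $F$-system is the pullback of the trivial $F_\xi$-system. Its $i$th entry is $\nab$ exactly when $|F_\xi(i\xi)|=1$. If this holds for all merged classes, and dually, then Theorem \ref{thm:main}(iv) applies. Otherwise Proposition \ref{p:nonsemi} applies with $u,v\in U$, or its dual does.
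\end{proof}

\section{Classification of congruences in three families}\label{s:class}

\subsection{Transformations of arbitrary sets}

For maps $s,t$ with the same domain and codomain, let $D$ be the set of points where they differ, and put $\drank(s,t)=\max(|Ds|,|Dt|)$. We need the following part of Mal'cev's classification.

\begin{thm}[{\cite{M52}; see \cite[Section 10.8]{CP}}]\label{thm:Malcev}
The lattice $\Cong(\T_A)$ is distributive. For each $\xi\in\Cong(\T_A)$ there are a cardinal $\eta\geq1$ and cardinals $\de(\mu)$, for $\eta\leq\mu\leq|A|$, with the following properties. The maps of rank less than $\eta$, if there are any, form one $\xi$-class. For each $\mu$, either
\begin{itemize}
\item $\de(\mu)=1$, and the $\xi$-class of each map of rank $\mu$ lies in its $\gH$-class; or
\item $\aleph_0\leq\de(\mu)\leq\mu$, and the $\xi$-class of each $t$ of rank $\mu$ is $\{s:\drank(s,t)<\de(\mu)\}$.
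\end{itemize}
\end{thm}

Let $S$ be the category of non-empty sets, let $a:Y\to X$ be any map, and let $P=\Reg(S^a)$. The case $X=Y$ is $\Reg(\T_X^a)$. Write
\[
A=\im(a),\quad r=|A|,\quad B=X\sm A,\quad A_c=ca^{-1}\ (c\in A),\quad E=\{c\in A:|A_c|>1\}.
\]
By Lemma \ref{l:sand}, a map $x$ belongs to $P$ if and only if $a$ is injective on $\im(x)$ and every $\ker(x)$-class meets $A$ (cf.\ \cite{SandII}). The surmorphism $x\mapsto(xa)\restr_A$ has kernel $\ka$ and identifies $T$ with $\T_A$. Describing $\gL$- and $\gR$-classes by images and kernels gives the following.
\begin{itemize}
\item $\bL_T$ is the poset of non-empty subsets $I\sub A$. We have $G(I)=\cC_I=\prod_{c\in I}A_c$, with projections as restriction maps.
\item $\bR_T$ is the poset of partitions $\bI$ of $A$, with coarser partitions lower. An element of $F(\bI)=\cP_\bI$ adds each point of $B$ to a block of $\bI$, so it is a map $B\to\bI$. Restriction is composition with the natural map $\bI\to\bJ$.
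\end{itemize}
All restriction maps are onto, so $P$ is dominated. In the next theorem $I$ and $J$ stand for subsets or for partitions. A partition is a set of blocks, so in that case $|I\sm J|$ counts the blocks of $I$ that are not blocks of $J$.

\begin{thm}\label{thm:trans}
Let $X$ and $Y$ be arbitrary, and suppose $r\geq2$.
\begin{enumerate}
\item Via $\Phi$, the lattice $\Cong(P)$ is isomorphic to the set of triples $(\xi,\Psi_1,\Psi_2)\in\Cong(\T_A)\times\Sys(\cP)\times\Sys(\cC)$, ordered componentwise, in which both systems satisfy:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\psi_I=\nab$ whenever $|I|<\eta$;
\item $\psi_I$ is induced by $\psi_J$ whenever $J\leq I$, $|I|\geq\eta$ and $|I\sm J|<\de(|I|)$.
\end{enumerate}
Here $\eta$ and $\de$ are the parameters of $\xi$ from Theorem \ref{thm:Malcev}.
\item If $r$ is finite, or if $B$ and $E$ are both finite, then $\Phi$ is a subdirect embedding. In every other case $\Cong(P)$ is not semimodular, and is not isomorphic to any subdirect product of $\Cong(\T_A)$ and full lattices of equivalences.
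\end{enumerate}
\end{thm}

\begin{proof}
(i). By Proposition \ref{p:dom}, we must show that $\xi$-invariance is equivalent to (T1) and (T2).

Let $\Psi$ be $\xi$-invariant, and let $t\in\T_A$ have image or kernel $I$, as appropriate. If $|I|<\eta$, then $\Psi^t=\Psi^s$ for every constant map $s$. For a $\cP$-system, $\Psi^s=\nab$ because $|\cP_{\{A\}}|=1$. For a $\cC$-system, it follows that $\Psi^t$ relates any two elements of $\cC_A$ that agree in some coordinate, so $\Psi^t=\nab$ as $r\geq2$. This gives (T1).

Condition (T2) is trivial if $\de=\de(|I|)$ equals $1$. Otherwise $\de$ is infinite, and there is $z\in\T_A$, moving fewer than $\de$ points, such that $tz$ has image or kernel $J$. Then $\drank(t,tz)<\de$, so $t\mr\xi tz$ and $\Psi^I=\Psi^J$.

Conversely, assume (T1) and (T2), and let $s\mr\xi t$ with $\mu=\rank(t)$. If $\mu<\eta$, then $\Psi^s=\nab=\Psi^t$. If $\de(\mu)=1$, then $s\mr\gH t$, so again $\Psi^s=\Psi^t$. Otherwise let $D$ be the set where $s$ and $t$ differ, and put $Z=Ds\cup Dt$. Then $|Z|<\de(\mu)\leq\mu$, and $\rank(s)=\mu$. For a $\cC$-system take $J=\im(s)\cap\im(t)$. For a $\cP$-system take $J$ to be the kernel of $sz=tz$, where $z$ collapses $Z$ to one of its points and fixes all other points. In either case (T2) gives $\Psi^s=\Psi^J=\Psi^t$.

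(ii). We use Proposition \ref{p:dom}(ii). Let $\Psi$ be $\xi$-invariant, and let $I$ be merged by $\xi$. If $|I|<\eta$, then $\psi_I=\nab$. Otherwise $\de(|I|)$ is infinite, and so are $I$ and $r$. Suppose then that $B$ and $E$ are finite. Any two elements of $\cC_I$ agree on $I\sm E$. Any two elements of $\cP_I$ become equal after merging finitely many blocks. So $\psi_I=\nab$ by (T2).

Now let $r$ be infinite, and let $\xi$ be the congruence $\{(s,t):\drank(s,t)<\aleph_0\}$. It has $\eta=\de(\mu)=\aleph_0$, and it merges the greatest elements of $\bL_T$ and $\bR_T$. The relations ``differ in finitely many coordinates'' form a $\cC$-system satisfying (T1) and (T2). If $E$ is infinite, its top entry is not $\nab$.

Similarly, the relations $\drank(u,v)<\aleph_0$ on maps $B\to\bI$ form a $\cP$-system satisfying (T1). It satisfies (T2) because, when $\bI\sm\bJ$ is finite, the map $\bI\to\bJ$ identifies only finitely many blocks. If $B$ is infinite, its top entry separates constant maps from maps with infinite image. So if $B$ or $E$ is infinite, $\Cong(P)$ is not semimodular. Lemma \ref{l:semi} and Theorem \ref{thm:Malcev} give the last claim.
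\end{proof}

For finite $r$, condition (T2) is vacuous, and (T1) is the inequality $\rank(\xi)\leq\rank(\theta)$ of \cite{DER}. Taking $X=Y$ finite therefore recovers \cite[Theorem 3.2]{DER}. If $r=1$, then $T$ is trivial and $\Phi$ is an isomorphism.

\subsection{Linear maps in arbitrary dimension}

Let $S$ be the category of vector spaces over a division ring, let $a:Y\to X$ be linear, and let $P=\Reg(S^a)$. Put $A=\im(a)$ and $K=\ker(a)$. Write $X=A\oplus B$, and identify $Y$ with $A\oplus K$ so that $a$ is the projection onto $A$. By Lemma \ref{l:sand},
\[
P=\{x:\im(x)\cap K=0,\ A+\ker(x)=X\},
\]
and $x\mapsto(xa)\restr_A$ identifies $T$ with $\End(A)$; see \cite{DE} for the finite-dimensional case.

For a subspace $I\leq A$, the images lying over $I$ are the graphs of linear maps $I\to K$. For $N\leq A$, a kernel $Z$ with $Z\cap A=N$ corresponds to the map $B\to X/Z\cong A/N$. Thus
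\[
G(I)=\operatorname{Hom}(I,K)\qquad\text{and}\qquad F(N)=\operatorname{Hom}(B,A/N),
\]
with the natural restriction maps. These are onto, so $P$ is dominated.

We do not need a classification of the congruences of $T$. For idempotents write $h\leq g$ if $h=gh=hg$. Given $\xi\in\Cong(T)$ and a cardinal $\mu\leq\dim A$, let $\de(\mu)$ be the least cardinal exceeding $\rank(g-h)$ for all $\xi$-related idempotents $h\leq g$ with $\rank(g)=\mu$.

\begin{thm}\label{thm:lin}
Let $X$ and $Y$ have arbitrary dimensions.
\begin{enumerate}
\item Via $\Phi$, the lattice $\Cong(P)$ is isomorphic to the set of triples $(\xi,(\psi_N),(\chi_I))\in\Cong(\End(A))\times\Sys(F)\times\Sys(G)$, ordered componentwise, such that:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\psi_N$ is induced by $\psi_M$ whenever $N\sub M$ and $\dim(M/N)<\de(\dim(A/N))$;
\item $\chi_I$ is induced by $\chi_J$ whenever $J\sub I$ and $\dim(I/J)<\de(\dim I)$.
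\end{enumerate}
\item If $A$ is finite-dimensional, or if $B$ and $K$ both are, then $\Phi$ is a subdirect embedding. In every other case $\Phi$ is not a lattice morphism, and $\Cong(P)$ is not semimodular.
\end{enumerate}
\end{thm}

The proof rests on one lemma.

\begin{lemma}\label{l:lin}
Let $h\leq g$ and $h'\leq g'$ be idempotents of $T$ with $\rank(g')\leq\rank(g)$ and $\rank(g'-h')\leq\rank(g-h)$. If $g\mr\xi h$, then $g'\mr\xi h'$. In particular, $g\mr\xi h\Leftrightarrow\rank(g-h)<\de(\rank(g))$.
\end{lemma}

\begin{proof}
We first arrange that $\rank(h')\leq\rank(h)$. Any idempotent $h''$ with $h\leq h''\leq g$ satisfies $h''=h''g\mr\xi h''h=h$. If $\rank(h)<\rank(h')$, we replace $h$ by such an $h''$, chosen as follows. When $\rank(g)$ is finite, take $\rank(h'')=\rank(h')$. When it is infinite, we have $\rank(g-h)=\rank(g)$, and we take $\rank(h'')=\rank(g-h'')=\rank(g)$. The hypotheses are preserved.

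Now choose $u\in T$ that kills $\ker(g')$, embeds $\im(h')$ in $\im(h)$, and embeds $\im(g'-h')$ in $\im(g-h)$. As $\ker(u)=\ker(g')$, there is $v$ with $uv=g'$. Then $ug=u$ and $uh=h'u$, so $g'=ugv\mr\xi uhv=h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
(i). Any two comparable subspaces are the images of two comparable idempotents, and also the kernels of two such idempotents. By Lemma \ref{l:lin}, conditions (L1) and (L2) therefore say that each of the two systems satisfies $\Psi^g=\Psi^h$ for all $\xi$-related idempotents $h\leq g$. This follows from $\xi$-invariance.

For the converse, let $s\mr\xi t$. Using a basis adapted to both subspaces, choose commuting idempotents $g,h$ with images $\im(s),\im(t)$. They are $\gL$-related modulo $\xi$, so $g\mr\xi gh=hg\mr\xi h$. As $gh\leq g,h$, the $G$-system satisfies $\Psi^s=\Psi^g=\Psi^{gh}=\Psi^h=\Psi^t$. For the $F$-system use kernels in the same way. Now apply Proposition \ref{p:dom}(i).

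(ii). Suppose $\xi$ merges an $\gL$- or $\gR$-class. As in (i), there are distinct commuting idempotents $g,h$, with $g$ in that class, such that $g\mr\xi gh\mr\xi h$. Either $gh<g$ or $g=gh<h$. In both cases we have two distinct, comparable, $\xi$-related idempotents, the larger having rank at least $\rank(g)$. Repeated use of Lemma \ref{l:lin} gives $g\mr\xi g'$ for every idempotent $g'\leq g$ with $\rank(g-g')$ finite.

It follows that the entry of a $\xi$-invariant system at this class relates any two maps $u,v$ for which $u-v$ has finite rank. Indeed, take $J=\ker(u-v)$ in (L2), or $M/N=\im(u-v)$ in (L1). Under either finiteness hypothesis this entry is $\nab$, and Proposition \ref{p:dom}(ii) applies.

In the remaining cases, let $\xi=\{(s,t):\rank(s-t)<\aleph_0\}$. This merges the greatest classes. The relations $\rank(u-v)<\aleph_0$ form systems satisfying (L1) and (L2). At least one of their top entries, on $\operatorname{Hom}(B,A)$ or on $\operatorname{Hom}(A,K)$, is not $\nab$. Again apply Proposition \ref{p:dom}(ii).
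\end{proof}

\subsection{Diagram monoids}

Let $S$ be the partition, planar partition, Brauer, partial Brauer, Jones or Motzkin monoid of finite degree $n$. We use the terminology of \cite[Section 2]{EMRT}. In particular, $x^*$ is the reflection of $x$, and $\ker(x)$ and $\coker(x)$ are the equivalences on $\{1,\dots,n\}$ given by the upper and lower rows of $x$.

Let $a\in S$ have rank $r\geq3$, and take the mid-identity $e=a^*$. Then $P=\{x\in S:\rank(axa)=\rank(x)\}$, and $T$ is isomorphic to the monoid of degree $r$ in the same family (Lemma \ref{l:sand}; see also \cite{DDE}).

We use the following consequences of the classifications in \cite[Sections 5--9]{EMRT}. The lattices $\Cong(T)$, whose Hasse diagrams are given there, are distributive. The minimal ideal $M$ of $T$ is a rectangular band. For each $\xi\in\Cong(T)$ there is an ideal $I$, which is a union of $\xi$-classes, such that $\xi\sub\gH$ outside $I$. On $I$, either $\xi$ is universal, or it is the preimage of $\De$, $\gR$ or $\gL$ under a retraction $I\to M:t\mapsto\widehat t$.

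\begin{thm}\label{thm:diag}
Let $S$ and $a$ be as above, and let $\Omega$ be the set of components of $\bR_P$.
\begin{enumerate}
\item The sets defining the layers $\Lambda_\xi\cong\Sys(F_\xi)\times\Sys(G_\xi)$ are as follows. If $\{i:i\xi=k\}$ has a least element $i_0$, then $F_\xi(k)\cong F(i_0)$. Otherwise $k$ is the least element of $\bR_\xi$, and $F_\xi(k)=\Omega$. The dual holds for $G_\xi$.
\item If $r<n$, then $\Phi$ is not a lattice morphism. Moreover, $\Cong(P)$ is not semimodular, and is not isomorphic to any subdirect product of $\Cong(T)$ and full lattices of equivalences.
\item For some $a$ in the Jones monoid of degree $8$, the map $\Phi$ is not injective.
\end{enumerate}
\end{thm}

\begin{proof}
(i). If $i_0$ exists, then lifting gives $\ol p\xi\geq k\Leftrightarrow\ol p\geq i_0$. Hence $F_\xi(k)=F_\De(i_0)\cong F(i_0)$.

Now apply Lemma \ref{l:green}(iii) to the description of $\xi$ above. No class outside $I$ is merged. If $\xi\restr_I$ is the preimage of $\De$ or $\gR$, then $R_s\xi=R_t\xi\Leftrightarrow\widehat s\mr\gR\widehat t$ for $s,t\in I$. Since $t\widehat t=\widehat t$, the class $R_{\widehat t}$ is then the required least element. In the other two cases all $\gR$-classes in $I$ have the same image $k$. Every $\gR$-class of $T$ lies above one in $I$, so $k$ is least and $F_\xi(k)=\Omega$.

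(ii). Call $x\in P$ \emph{tame} if $\coker(a)\sub\ker(x)$ and every upper non-transversal of $a^*$ is a $\ker(x)$-class. We claim that if $x,y\in P$ and $R_y\leq R_x$, then $x$ is tame if and only if $y$ is.

The equivalence $\ker(y)$ arises from $\ker(x)$ by merging upper parts of transversals of $x$. Since $\rank(ax)=\rank(x)$, no $\coker(a)$-class meets two transversals of $x$. Hence $\coker(a)\sub\ker(x)\Leftrightarrow\coker(a)\sub\ker(y)$. Suppose these inclusions hold, and let $D$ be an upper non-transversal of $a^*$. If $D$ is a $\ker(y)$-class, then it is a $\ker(x)$-class. If $D$ is a $\ker(x)$-class, then it is a non-transversal of $x$, again because $\rank(ax)=\rank(x)$, and so it is a $\ker(y)$-class. This proves the claim.

The element $a^*$ is tame. We modify it to obtain a non-tame $x\in P$ of rank at least $2$.

\smallskip\noindent\textbf{Case 1.} Suppose some transversal of $a^*$ has at least two upper vertices. Then $S$ is a partition or planar partition monoid. Detach one of these vertices as a singleton block.

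\smallskip
Otherwise, since $r<n$, there are adjacent upper vertices $c$ and $d$, with $c$ in a transversal of $a^*$ and $d$ in a non-transversal $D$.

\smallskip\noindent\textbf{Case 2.} If $|D|\geq2$, interchange $c$ with a vertex of $D$ furthest from $c$. This preserves block sizes. It also preserves planarity, because in a planar diagram $D$ lies on one side of $c$ and is not nested in another block.

\smallskip\noindent\textbf{Case 3.} If $D=\{d\}$, then $S$ permits singleton blocks. Move $c$ from its transversal into $D$.

\smallskip
In Cases 1 and 2 we have $ax=aa^*$, so $\rank(axa)=r=\rank(x)$. In Case 3 the other $r-1$ transversals are unaffected, so $\rank(axa)=r-1=\rank(x)$. In each case $x\in P$ is not tame. By the claim, $u=R_x$ and $v=R_{a^*}$ lie in different components of $\bR_P$. As $\ol x$ has rank at least $2$, it is not in $M$, so there is a class $i<j=\ol u$. Apply Proposition \ref{p:nonsemi} with $\xi=\nab_T$, and then Lemma \ref{l:semi}.

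(iii). Let $a$ have blocks $\{1,2\}$, $\{7,8\}$, $\{1',2'\}$, $\{7',8'\}$, and $\{m,m'\}$ for $3\leq m\leq6$. Let $p,q\in\bR_P$ be the classes of rank $0$ with upper blocks
\[
18\mid27\mid34\mid56\qquad\text{and}\qquad18\mid27\mid36\mid45.
\]
Both are minimal, and $\ol p\neq\ol q$. Suppose $x\in P$ and $R_x$ is strictly above one of them. Then $x$ has a transversal, and its upper non-transversals are among the listed blocks. By planarity, $1$ and $8$ lie in transversals of $x$. If $\{2,7\}$ is a block of $x$, these two transversals become joined in $ax$. If not, the transversals at $1$ and $2$ become joined. Either way $\rank(ax)<\rank(x)$, a contradiction. So $\{p\}$ and $\{q\}$ are components of $\bR_P$, and the condition in Theorem \ref{thm:main}(iii) fails for $\xi=\nab_T$.
\end{proof}

\section{\texorpdfstring{Application: the height and size of $\Cong(P)$}{Application: the height and size of Cong(P)}}\label{s:ht}

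Write $\Ht(L)$ for the largest number of elements in a chain of a finite lattice $L$. The following formula holds whether or not $\Phi$ is an embedding.

\begin{thm}
For every finite regular semigroup $P$ with a mid-identity,
\[
\Ht(\Cong(P))=\Ht(\Cong(T))+|P/\gR|-|T/\gR|+|P/\gL|-|T/\gL|.
\]
\end{thm}

\begin{proof}
For $\si\in\Cong(P)$, let $d(\si)$ be the number of $\si_R$-classes containing no $o_i$, plus the dual number. The formula asserts that the height is $\Ht(\Cong(T))+d(\De_P)$.

If $\si\sub\tau$, then $d(\si)\geq d(\tau)$. For $\si\in\Lambda_\xi$, exactly $|\bR_\xi|$ of the $\si_R$-classes contain some $o_i$. By Theorem \ref{thm:emb}, it follows that $d(\si)>d(\tau)$ when $\si\subsetneq\tau$ lie in the same layer. Each step of a chain therefore increases $\si\restr_T$ or decreases $d(\si)$. This gives the upper bound.

For the lower bound we follow \cite[Section 9]{DER}. Start with the trivial $F$-system. Repeatedly choose a minimal $i$ with $\psi_i\neq\nab$, and merge two classes of $\psi_i$. Each step produces a system. Doing the same for $G$, we obtain a chain from $\De_P$ to $\ka$ with $d(\De_P)$ steps. Continue it by a longest chain in $[\ka,\nab_P]\cong\Cong(T)$.
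\end{proof}

For finite $\T_X$ this is \cite[Theorem 9.1]{DER}. For $m\times n$ matrices over $\mathbb F_q$, with a sandwich matrix of rank $r$, it gives
\[
\Ht(\Cong(P))=\Ht(\Cong(M_r(\mathbb F_q)))+\sum_{k=0}^r\genfrac[]{0pt}{}{r}{k}_q\big(q^{k(m-r)}+q^{k(n-r)}-2\big).
\]
For infinite transformation semigroups the lattice is as large as it can be.

\begin{prop}
If $X$ is infinite, and $a\in\T_X$ is neither constant nor bijective, then $\Reg(\T_X^a)$ has exactly $2^{2^{|X|}}$ congruences.
\end{prop}

\begin{proof}
The upper bound is clear. If $|B|=|X|$, then the top set $\cP_\bI$ has $2^{|X|}$ elements, and each equivalence $\psi$ on it gives a system $\langle\psi\rangle$.

Otherwise $|A|=|X|$. If $B\neq\varnothing$, consider the two-block partitions of $A$. If $B=\varnothing$, fix $c\in E$, and consider an antichain of $2^{|X|}$ subsets of $A$ containing $c$. Either way we have an antichain of size $2^{|X|}$ whose attached sets all have at least two elements. Each subset of the antichain gives a different system, with entry $\nab$ on the down-set it generates and $\De$ elsewhere.
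\end{proof}

\section{Concluding remarks}\label{s:conc}

Our results concern the regular part of a variant, and Theorem \ref{thm:main}(ii) does not extend to the whole variant. To see this, let $S$ be the Brandt semigroup over a group $\Gamma$ with index set $\{1,2\}$, and let $a=(1,1_\Gamma,1)$. For a subgroup $H$, let $\si_H$ be the equivalence whose classes are the sets $\{2\}\times Hg\times\{1\}$, the set $\{2\}\times\Gamma\times\{2\}$, and singletons. This is a congruence of $S^a$ contained in the kernel of $x\mapsto axa$. The congruences between $\si_{\{1\}}$ and $\si_\Gamma$ correspond to the right congruences of $\Gamma$, and so form a copy of its subgroup lattice. For the alternating group of degree $4$, this lattice is not semimodular. By Lemma \ref{l:semi}, the congruences below the kernel then do not form a subdirect product of full lattices of equivalences.

For diagram monoids, Theorem \ref{thm:diag} describes $\Omega$ as the set of components of a concrete finite poset. We have not enumerated these components. Doing so would also count the congruences in the top layer $\Lambda_{\nab_T}$, which is the direct product of $\Eq(\Omega)$ and its dual counterpart.

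\end{document}
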